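\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\EE{\mathbb{E}}
\def\QQ{\mathbb{Q}}
\def\Ind{\mathbf{1}}
\def\ep{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{A directed polymer driven through a disordered medium:\\ Vanishing of the mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an infinite directed polymer in dimension $1+d$, placed in a bounded i.i.d.\ potential. The polymer moves by local Metropolis updates and is pulled sideways by a constant force $F$. We show that its speed is $o(|F|)$ as $F\to0$ whenever very strong disorder holds in all directions. This covers every temperature and arbitrarily weak disorder when $d=2$, the case of a vortex line in a three-dimensional superconductor. It confirms for this model the prediction of collective creep theory that a line in a random medium has zero linear mobility. The proof uses no comparison principle. It bounds the mobility by a Green--Kubo variance, and shows that this variance vanishes in every equilibrium state that the dynamics can reach.
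\end{abstract}

\section{Introduction}

An elastic line at positive temperature, pulled by a small force $F$ per unit length, normally moves at a speed proportional to $|F|$. The constant of proportionality is called the mobility. It is natural to ask whether the mobility remains positive when the medium contains frozen impurities. The best known instance is a magnetic vortex line in a type II superconductor. There the force is exerted by the electric current and the motion produces a voltage, so the mobility measures the linear resistance of the material.

If the impurities create energy barriers of bounded height, then the line crosses them by thermal activation, and the mobility is small but positive \cite{AK}. The theories of collective creep \cite{IV,FGLV} and of the vortex glass \cite{Fi} predict otherwise. They assert that the relevant barriers diverge as $F\to0$, so that \emph{the mobility is exactly zero}; see \cite{Bl,HFF} for reviews. For a line in three-dimensional space the prediction is delicate, because the line can go around an obstacle instead of crossing it \cite{Dr,DK}. The configurations of such a line also have no natural order, so the comparison arguments used for interfaces are not available. To our knowledge, the vanishing of the mobility has not been proved for an infinite line with two or more transverse dimensions in a short-range random potential.

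We prove it for the lattice directed polymer. In dimension $1+2$ the result holds at every temperature, for every bounded nonconstant law of the potential. In higher dimensions it holds under a condition on the equilibrium free energy alone.

\subsection{Definition of the model and statement of the main result}

Fix $d\ge1$ and $\beta>0$. The environment is a family $\omega=(\omega(k,x))_{k\in\Z,x\in\Z^d}$ of i.i.d.\ random variables of law $q$. We write $\P$ and $\E$ for its law and expectation, and we call $\omega(k,\cdot)$ the $k$th \emph{layer}. We always assume:
\begin{itemize}
\item[(B)] The law $q$ is supported in $[-1,1]$ and is not a point mass.
\end{itemize}
Any bounded nonconstant potential has this form after a change of $\beta$. Set $\lambda=\lambda(\beta)=\log\E[e^{\beta\omega(0,0)}]$.

A \emph{polymer} is a sequence $S=(S_k)_{k\in\Z}$ in $\Z^d$ whose steps $\xi_k=S_k-S_{k-1}$ belong to $\{-1,1\}^d$. For $d=2$ these are the paths of the simple random walk, after a rotation and a dilation of the lattice. For $k\in\Z$ and $1\le i\le d$, the \emph{flip} $(k,i)$ exchanges the $i$th coordinates of $\xi_k$ and $\xi_{k+1}$. It displaces $S_k$ by
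\[
z_{k,i}=(\xi^i_{k+1}-\xi^i_k)e_i\in\{0,\pm2e_i\}
\]
and fixes the rest of the polymer. The rates of the flips are defined through a function $h$, on which we always assume:
\begin{itemize}
\item[(H)] The function $h:(0,\infty)\to(0,1]$ is locally Lipschitz, and $h(s)=s\,h(1/s)$ for all $s>0$.
\end{itemize}
The Metropolis rule $\min(1,s)$ and the heat bath rule $s/(1+s)$ both qualify. Given $\omega$ and a force $F\in\R^d$, let $(S(t))_{t\ge0}$ be the Markov process that performs the flip $(k,i)$ at rate
\begin{equation}\label{eq:rate}
c^F_{k,i}=h\Bigl(\exp\bigl\{\beta[\omega(k,S_k+z_{k,i})-\omega(k,S_k)]+F\cdot z_{k,i}\bigr\}\Bigr).
\end{equation}
The rates are bounded and of finite range, so the process is given by the usual graphical construction.

We call the initial condition \emph{admissible} if $S(0)$ is independent of $\omega$, has a stationary sequence of steps, and satisfies $S_0(0)=0$. A two-sided random walk is admissible, and so is a flat zigzag of random parity. Let $\EE_F$ denote expectation over the environment, the initial condition and the dynamics. Define the upper speed
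\[
\bar v(F)=\sup\ \limsup_{t\to\infty}\frac1t\,\EE_F\bigl[|S_0(t)|^2\bigr]^{1/2},
\]
where the supremum is over all admissible initial conditions.

Our last assumption concerns the equilibrium model. For $u\in[-1,1]^d$, let $P_u$ be the law of the random walk from $0$ whose steps have independent coordinates in $\{-1,1\}$ and mean $u$. Set
\[
W_n^u=E_u\Bigl[\exp\sum_{k=1}^n\bigl(\beta\omega(k,S_k)-\lambda\bigr)\Bigr],
\qquad p(u)=\lim_{n\to\infty}\frac1n\E[\log W_n^u].
\]
The limit exists by superadditivity, and $p(u)\le0$. Strict inequality is called very strong disorder.
\begin{itemize}
\item[(SD)] $p(u)<0$ for every $u\in[-1,1]^d$.
\end{itemize}

\begin{theorem}\label{th:main}
If \textup{(SD)} holds, then
\begin{equation}\label{eq:main}
\lim_{F\to0}\frac{\bar v(F)}{|F|}=0.
\end{equation}
In particular, \eqref{eq:main} holds in each of the following cases:
\begin{enumerate}
\item[(1)] $d\le2$ and $\beta>0$ is arbitrary;
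\item[(2)] $d$ is arbitrary and $\beta\lambda'(\beta)-\lambda(\beta)>d\log2$.
\end{enumerate}
\end{theorem}

The condition in (2) is satisfied for all large $\beta$ if $q$ gives mass less than $2^{-d}$ to the maximum of its support.

The conclusion is false without disorder. If $\beta=0$ and the initial steps are independent and uniform, then the $d$ coordinates are stationary asymmetric exclusion processes. The mean velocity in direction $e_i$ is then $\frac12(h(e^{2F_i})-h(e^{-2F_i}))\sim h(1)F_i$. Thus, for $d=2$, the mobility drops from $h(1)$ to zero as soon as any disorder is present.

Creep theory also predicts a stretched exponential form $\exp(-|F|^{-\mu+o(1)})$ for the speed. We do not prove this finer statement: our argument uses compactness and gives no rate in \eqref{eq:main}. We also treat only a single line, and not a lattice of interacting lines.

\subsection{Related works}

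The creep picture is supported by scaling arguments \cite{IV,FGLV}, by the functional renormalization group \cite{CGL}, and by numerical bounds on the barriers of a line in three dimensions \cite{Dr,DK}. Rigorous work on driven elastic media has mostly concerned pinning and depinning of interfaces without thermal noise, where a comparison principle holds; see for instance \cite{DDS,BT}. Bakhtin and Chen \cite{BaCh} study an undriven thermal dynamics for polymers in dimension $1+1$.

Much more is known about the equilibrium polymer. Very strong disorder at all temperatures was proved by Comets and Vargas \cite{CV} for $d=1$ and by Lacoin \cite{La} for $d=2$. Junk and Lacoin \cite{JL} extended this to general walks, and we use their result to verify (SD) when $d\le2$. Localization of the endpoint was established in \cite{CH,CSY,BC1}. Positivity of the overlap along the whole path was proved at low temperature in \cite{Ch,BC2}, and was recently extended to the full strong disorder phase in \cite{FP}. These overlap results are the closest to our Proposition~\ref{prop:overlap}. They concern finite polymers in an environment of law $\P$. We need a statement about the infinite-volume states selected by the dynamics, in which the environment near the polymer has an unknown law, and we prove it directly.

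The Einstein relation identifies the mobility with half of an equilibrium variance. A general approach to it is due to Lebowitz and Rost \cite{LR}. They compare the driven process with the reversible environment process of Kipnis and Varadhan \cite{KV}, at a cost quadratic in the force. For interfaces, the variational Green--Kubo formula for the mobility is due to Spohn \cite{Sp}. We use the same comparison to prove an inequality, in which the limit $t\to\infty$ is taken before $F\to0$. Our implementation follows the entropy production method of Holley \cite{Ho}, with the variational form of Donsker and Varadhan \cite{DV}.

\subsection{Overview of the proof and outline of the paper}

In Section~\ref{sec:gk} we pass to the environment seen from the polymer. At $F=0$ this process has an explicit reversible product measure, but under (SD) the polymer cannot reach it. An infinite line can choose among only polynomially many displacements per block, and this limits how unusual the environment along it can be. We call the laws that obey this constraint \emph{quenched states}. Theorem~\ref{th:gk} bounds the mobility in terms of the Green--Kubo variances of the quenched Gibbs states.

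In Section~\ref{sec:polymer} we show that every quenched Gibbs state has positive overlap. If one did not, a small penalty on the overlap would produce a quenched Gibbs state in which each variable of the environment can be resampled freely. Assumption (SD) excludes such a state.

In Section~\ref{sec:anchor} we deduce that the polymer carries an \emph{anchor}: a lattice point, determined by the configuration, that stays fixed under all flips. Local approximations of the anchor are test functions that make the Green--Kubo variance vanish. The proof of Theorem~\ref{th:main} closes that section.

Constants $C,c>0$ may change from line to line. Unless stated otherwise, they depend only on $d$, $\beta$, $q$ and $h$.

\section{A Green--Kubo bound on the mobility}\label{sec:gk}

This section reduces Theorem~\ref{th:main} to a statement about equilibrium, and does not use (SD). The states and the variance $\sigma^2(\nu)$ in the following result are introduced in Definition~\ref{def:states} and in \eqref{eq:sigma}.

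\begin{theorem}\label{th:gk}
We have
\[
\limsup_{F\to0}\frac{\bar v(F)}{|F|}\le C\sup\bigl\{\sigma(\nu):\nu\text{ is a quenched Gibbs state}\bigr\}.
\]
\end{theorem}

The \emph{environment seen from the polymer} is the sequence $\eta=(\xi_k,\zeta_k)_{k\in\Z}$, where $\zeta_k(x)=\omega(k,S_k+x)$. It belongs to the compact metrizable space
\[
\Omega=\bigl(\{-1,1\}^d\times[-1,1]^{\Z^d}\bigr)^{\Z}.
\]
Conversely, each $\eta\in\Omega$ comes from a unique pair $(S,\omega)$ with $S_0=0$. We use this pair whenever we regard $S_k$ or $\omega$ as functions on $\Omega$. Let $\tau$ be the shift $(\tau\eta)_k=\eta_{k+1}$. A function on $\Omega$ is \emph{local} if it depends on finitely many of the $\eta_k$.

The flip $(k,i)$ induces a continuous involution $T_{k,i}$ of $\Omega$, which exchanges $\xi_k^i$ and $\xi_{k+1}^i$ and replaces $\zeta_k$ by $\zeta_k(\cdot+z_{k,i})$. Put
\[
\nabla_{k,i}g=g\circ T_{k,i}-g,\qquad r_{k,i}=\exp\{\beta[\zeta_k(z_{k,i})-\zeta_k(0)]\}.
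\]
The rates \eqref{eq:rate} are continuous local functions on $\Omega$. By (B) and (H), for $|F|\le1$,
\begin{equation}\label{eq:ratefacts}
c\le c^F_{k,i}\le1,\qquad |c^F_{k,i}-c^0_{k,i}|\le C|F|,\qquad c^0_{k,i}=r_{k,i}\,(c^0_{k,i}\circ T_{k,i}).
\end{equation}
The process $\eta(t)$ is a Feller process \cite[Theorem I.3.9]{Li} that commutes with $\tau$. Its generator acts on continuous local functions by $L_Fg=\sum_{k,i}c^F_{k,i}\nabla_{k,i}g$.

Let $D_n$ be the set of possible values of $S_n-S_0$, so that $|D_n|=(n+1)^d$. Write $\omega^{(n)}$ for the layers $1,\dots,n$, and set $Y_n(\eta)=(S_n,\omega^{(n)})$. Thus $Y_n(\tau^k\eta)$ consists of the displacement $S_{k+n}-S_k$ and of the layers $k+1,\dots,k+n$, all viewed from the single point $S_k$. For a bounded measurable function $G(y,\omega^{(n)})$, define
\[
\Lambda(G)=\log\sum_{y\in D_n}\E\bigl[e^{G(y,\omega^{(n)})}\bigr].
\]

\begin{definition}\label{def:states}
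A \emph{state} is a $\tau$-invariant probability measure $\nu$ on $\Omega$. It is a \emph{Gibbs state} if, for all $k,i$ and all bounded measurable $g$,
\begin{equation}\label{eq:gibbs}
\int g\circ T_{k,i}\dd\nu=\int g\,r_{k,i}\dd\nu.
\end{equation}
It is \emph{quenched} if, for all $n\ge1$ and all continuous $G$,
\begin{equation}\label{eq:quenched}
\int G(Y_n)\dd\nu\le\Lambda(G).
\end{equation}
\end{definition}

Both classes are convex and weakly compact. Inequality \eqref{eq:quenched} extends to bounded measurable $G$ by approximation. Applying it to large multiples of indicator functions shows that, in a quenched state, the law of $\omega^{(n)}$ is absolutely continuous with respect to its law under $\P$.

Relation \eqref{eq:gibbs} is a form of the DLR condition. For integers $a<b$, the maps $T_{k,i}$ with $a<k<b$ generate a finite group, which permutes each coordinate of the steps $\xi_{a+1},\dots,\xi_b$. The orbit of $\eta$ consists of the configurations $\eta^{S'}$ seen, in the same environment, from the polymers $S'$ that agree with $S$ outside $(a,b)$. By \eqref{eq:gibbs}, the measure $\exp\{-\beta\sum_{a<k<b}\zeta_k(0)\}\,\nu$ is invariant under this group. The conditional law of $\nu$ on the orbit is therefore the polymer measure
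\begin{equation}\label{eq:dlr}
\mathsf P^{a,b}_\eta(S')\ \propto\ \exp\Bigl\{\beta\sum_{a<k<b}\omega(k,S'_k)\Bigr\}.
\end{equation}

One Gibbs state is the product measure $\mu$ under which the steps are uniform, $\zeta_k(x)$ has law $q$ for $x\ne0$, and $\zeta_k(0)$ has law $\hat q(\mathrm ds)=e^{\beta s-\lambda}q(\mathrm ds)$. By \eqref{eq:ratefacts}, relation \eqref{eq:gibbs} holds if and only if the measure $c^0_{k,i}\nu$ is invariant under $T_{k,i}$.

For a bounded local function $g:\Omega\to\R^d$, put
\[
\Phi_i^g=z_{0,i}+\sum_{k\in\Z}\nabla_{0,i}(g\circ\tau^k).
\]
The sum has finitely many nonzero terms, and $\Phi_i^g\circ T_{0,i}=-\Phi_i^g$. The Green--Kubo variance of a Gibbs state is
\begin{equation}\label{eq:sigma}
\sigma^2(\nu)=\inf_g\sum_{i=1}^d\int c^0_{0,i}\,|\Phi_i^g|^2\dd\nu,
\end{equation}
where the infimum is over continuous local $g$.

We begin with the basic properties of quenched states.

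\begin{lemma}\label{lem:quenched}
\begin{enumerate}
\item[(1)] Let $\omega$ have law $\P$, let $S$ be any random polymer on the same probability space, and let $\eta$ be the environment seen from $S$. For $a\in\Z$, $m,n\ge1$ and bounded measurable $G$,
\[
\EE\sum_{j=0}^{m-1}G\bigl(Y_n(\tau^{a+jn}\eta)\bigr)\le m\Lambda(G)+\EE|S_a|+C.
\]
\item[(2)] For an admissible initial condition, the law of $\eta(t)$ is a quenched state for all $F$ and $t$.
\item[(3)] If $\nu$ is quenched and $\nu'$ is a state with $\nu'\le K\nu$ for some $K<\infty$, then $\nu'$ is quenched.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\Z^d$, set
\[
G_m^*(x)=\max\sum_{j=0}^{m-1}G\Bigl(x_{j+1}-x_j,\ \bigl(\omega(a+jn+l,x_j+\cdot)\bigr)_{1\le l\le n}\Bigr),
\]
where the maximum is over sequences with $x_0=x$ and $x_{j+1}-x_j\in D_n$. For a fixed sequence the summands are independent. Bounding the maximum of the exponentials by their sum, we get
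\begin{equation}\label{eq:skeleton}
\E\bigl[e^{G^*_m(x)}\bigr]\le e^{m\Lambda(G)}.
\end{equation}
Hence $\EE[\exp\{G_m^*(S_a)-|S_a|\}]\le e^{m\Lambda(G)}\sum_xe^{-|x|}$, and (1) follows from Jensen's inequality.

For (2), the law of $\eta(0)$ is $\tau$-invariant, and therefore so is that of $\eta(t)$. Since $\EE_F|S_0(t)|<\infty$, we may apply (1) with $a=0$, divide by $m$, and let $m\to\infty$.

For (3), take $a=0$ and apply \eqref{eq:quenched}, at length $mn$, to the function $(G_m^*(0)-m\Lambda(G))_+$. By \eqref{eq:skeleton} its exponential has $\P$-mean at most $2$. Thus
\[
m\Bigl(\int G(Y_n)\dd\nu'-\Lambda(G)\Bigr)\le K\int\bigl(G_m^*(0)-m\Lambda(G)\bigr)_+\dd\nu\le K\log\bigl(2(mn+1)^d\bigr).
\]
Again divide by $m$ and let $m\to\infty$.
\end{proof}

Let $\mathcal I_F$ be the set of quenched states that are stationary for the dynamics with force $F$. The local drift and the mean velocity of $\nu\in\mathcal I_F$ are
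\[
b_F=\sum_{i=1}^dc^F_{0,i}z_{0,i},\qquad v_F(\nu)=\int b_F\dd\nu.
\]

\begin{lemma}\label{lem:speed}
The set $\mathcal I_F$ is nonempty, and $\bar v(F)\le v^*(F):=\max_{\nu\in\mathcal I_F}|v_F(\nu)|$.
\end{lemma}

\begin{proof}
For each $k$, the process
\begin{equation}\label{eq:mart}
S_k(t)-S_k(0)-\int_0^tb_F(\tau^k\eta(s))\dd s
\end{equation}
is a martingale with second moment at most $Ct$. Fix an admissible initial condition. Choose times $t_j\to\infty$ along which $t^{-1}\EE_F[|S_0(t)|^2]^{1/2}$ tends to its upper limit $w$, and along which the time averages $\bar\nu_t$ of the law of $\eta$ over $[0,t]$ converge to some $\nu$. The Feller property and Lemma~\ref{lem:quenched}(2) give $\nu\in\mathcal I_F$. The set $\mathcal I_F$ is compact, so the maximum in the statement is attained.

For $s>0$, let $Q_s(\eta)$ be the second moment of $s^{-1}\int_0^sb_F(\eta(s'))\dd s'$ for the process started from $\eta$. This function is continuous, by the Feller property. Up to an error $O(s/t)$, the average of $b_F$ over $[0,t]$ is the average of its moving averages over intervals of length $s$. Jensen's inequality therefore gives
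\begin{equation}\label{eq:w}
w^2\le\lim_j\int Q_s\dd\bar\nu_{t_j}=\int Q_s\dd\nu.
\end{equation}

Now start the process from $\nu$. By the ergodic theorem, the time averages of $b_F$ converge in $L^2$ to $V(\eta(0))$, where $V$ is an invariant function of the process. By \eqref{eq:w}, $w^2\le\int|V|^2\dd\nu$. Since $S_1(t)-S_0(t)$ is bounded, \eqref{eq:mart} shows that $V\circ\tau=V$ almost surely.

Let $e$ be a unit vector and suppose that $\nu(e\cdot V>\alpha)>0$. The measure $\nu'=\nu(\,\cdot\mid e\cdot V>\alpha)$ is stationary and $\tau$-invariant, so it belongs to $\mathcal I_F$ by Lemma~\ref{lem:quenched}(3). Its mean velocity is $\int V\dd\nu'$, whence $\alpha<v^*(F)$. It follows that $|V|\le v^*(F)$ almost surely, and $w\le v^*(F)$.
\end{proof}

The next lemma says that the states in $\mathcal I_F$ are reversible up to an error of order $|F|$. It is essential that the constant does not depend on the range of $\Phi$.

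\begin{lemma}\label{lem:rev}
Let $|F|\le1$ and $\nu\in\mathcal I_F$. If $\Phi$ is a bounded local function, with values in $\R$ or $\R^d$, and $\Phi\circ T_{0,i}=-\Phi$, then
\[
\Bigl|\int c^F_{0,i}\,\Phi\dd\nu\Bigr|\le C|F|\,\|\Phi\|_{L^2(\nu)}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\mathcal G_n$ be generated by $\xi_1,\dots,\xi_{n+1}$ and $\zeta_1,\dots,\zeta_n$. The steps take finitely many values, and the law of $\omega^{(n)}$ is absolutely continuous with respect to $\P$. Hence $\nu$ has a density $\rho$ with respect to $\mu$ on $\mathcal G_n$. We claim that
\begin{equation}\label{eq:dirichlet}
\sum_{k=1}^n\sum_{i=1}^d\mathcal E_{k,i}\le C(|F|^2n+1),\qquad\text{where }\mathcal E_{k,i}=\int c^0_{k,i}\bigl(\nabla_{k,i}\sqrt\rho\bigr)^2\dd\mu.
\end{equation}

Let $\psi$ be $\sqrt\rho$ truncated to the interval $[\ep,1/\ep]$. The identity $\int L_Fg\dd\nu=0$ extends from continuous local functions to bounded measurable local functions, by a monotone class argument. We apply it to $g=\log\psi$; only the flips with $0\le k\le n+1$ contribute. For $\alpha,\alpha_0,s>0$ one has
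\[
\alpha\log s\le\alpha_0(s-1)+\alpha\log\frac{\alpha}{\alpha_0}-\alpha+\alpha_0\le\alpha_0(s-1)+\frac{(\alpha-\alpha_0)^2}{\alpha_0}.
\]
With $\alpha=c^F_{k,i}$ and $\alpha_0=c^0_{k,i}$, this and \eqref{eq:ratefacts} yield
\begin{equation}\label{eq:dv}
\sum_{k=0}^{n+1}\sum_{i=1}^d\int c^0_{k,i}\Bigl(1-\frac{\psi\circ T_{k,i}}{\psi}\Bigr)\dd\nu\le C|F|^2(n+2).
\end{equation}
Truncation moves ratios towards $1$. So, for any map $T$,
\begin{equation}\label{eq:dom}
\frac{\psi\circ T}{\psi}\,\rho\le\rho+\sqrt{\rho\,(\rho\circ T)}.
\end{equation}

If $1\le k\le n$, the integrand in \eqref{eq:dv} is $\mathcal G_n$-measurable. By \eqref{eq:dom} and dominated convergence, the integral tends as $\ep\to0$ to
\[
\int c^0_{k,i}\Bigl(\rho-\sqrt{\rho\,(\rho\circ T_{k,i})}\Bigr)\dd\mu=\tfrac12\mathcal E_{k,i}.
\]
Here we used that $c^0_{k,i}\mu$ is $T_{k,i}$-invariant.

If $k=0$, then $\psi\circ T_{0,i}\le\psi+\psi\circ R$, where $R$ changes the sign of $\xi_1^i$ and no other coordinate of $\eta$. The map $R$ preserves $\mu$. By \eqref{eq:dom} and the Cauchy--Schwarz inequality, the corresponding integral in \eqref{eq:dv} is at least $-2$. The same holds for $k=n+1$. This proves \eqref{eq:dirichlet}.

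\emph{Step 2.} The function $\Phi_k=\Phi\circ\tau^k$ is $\mathcal G_n$-measurable for all but $O_\Phi(1)$ indices $k\in\{1,\dots,n\}$. For these $k$, antisymmetry and the Cauchy--Schwarz inequality give
\[
\Bigl|\int c^0_{0,i}\Phi\dd\nu\Bigr|
=\frac12\Bigl|\int c^0_{k,i}\Phi_k\,(\rho-\rho\circ T_{k,i})\dd\mu\Bigr|
\le\mathcal E_{k,i}^{1/2}\Bigl(\int c^0_{0,i}|\Phi|^2\dd\nu\Bigr)^{1/2}.
\]
Choose among them the $k$ with the smallest $\mathcal E_{k,i}$, use \eqref{eq:dirichlet}, and let $n\to\infty$. This proves the lemma with $c^0_{0,i}$ in place of $c^F_{0,i}$. The difference is controlled by \eqref{eq:ratefacts}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gk}]
Choose nonzero $F_j\to0$ and $\nu_j\in\mathcal I_{F_j}$ such that $|v_{F_j}(\nu_j)|/|F_j|$ tends to $\limsup_{F\to0}v^*(F)/|F|$. We may assume that $\nu_j$ converges to a quenched state $\nu$. Apply Lemma~\ref{lem:rev} to $\Phi=\nabla_{0,i}g$, with $g$ continuous and local, and let $j\to\infty$. We find that $c^0_{0,i}\nu$ is $T_{0,i}$-invariant. Hence $\nu$ is a Gibbs state.

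Now let $g:\Omega\to\R^d$ be continuous and local. We have
\begin{equation}\label{eq:shift}
\nabla_{k,i}g=\bigl(\nabla_{0,i}(g\circ\tau^{-k})\bigr)\circ\tau^k.
\end{equation}
Stationarity and $\tau$-invariance therefore give
\[
v_{F_j}(\nu_j)=\int(b_{F_j}+L_{F_j}g)\dd\nu_j=\sum_{i=1}^d\int c^{F_j}_{0,i}\,\Phi_i^g\dd\nu_j.
\]
By Lemma~\ref{lem:rev} and the continuity of $\Phi_i^g$,
\[
\lim_j\frac{|v_{F_j}(\nu_j)|}{|F_j|}\le C\sum_{i=1}^d\|\Phi_i^g\|_{L^2(\nu)}.
\]
Take the infimum over $g$, recall that $c^0_{0,i}\ge c$, and apply Lemma~\ref{lem:speed}.
\end{proof}

\section{Estimates on the directed polymer}\label{sec:polymer}

Throughout this section we assume (SD). With the notation \eqref{eq:dlr}, define
\[
\pi_m(\eta,x)=\mathsf P_\eta^{-m,m}(S'_0=x),\qquad\varphi_m(\eta)=\pi_m(\eta,0).
\]
Thus $\varphi_m$ is the probability that $S_0$ does not move when the polymer is resampled on $(-m,m)$. It is a continuous local function with values in $[0,1]$. The function $\varphi_m(\tau^k\eta)$ depends only on $S_{k-m},\dots,S_{k+m}$ and on the layers strictly between $k-m$ and $k+m$. Our goal is the following bound on the overlap.

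\begin{proposition}\label{prop:overlap}
Every quenched Gibbs state $\nu$ satisfies $\liminf_{m\to\infty}\int\varphi_m\dd\nu>0$.
\end{proposition}

For $y\in D_n$, let
\[
Z_n(y)=\sum_S\exp\Bigl\{\beta\sum_{k=1}^n\omega(k,S_k)\Bigr\},\qquad W_n(y)=\frac{Z_n(y)}{\E[Z_n(y)]},
\]
where the sum is over $n$-step paths from $0$ to $y$. We first put (SD) in a finite-volume form, by the fractional moment argument of \cite{CV}.

\begin{lemma}\label{lem:frac}
There exists $n$ such that $\sum_{y\in D_n}\E[W_n(y)^{1/2}]<1$.
\end{lemma}

\begin{proof}
Under $P_u$, the path is uniform given its endpoint. So $P_u(S_n=y)W_n(y)$ is the contribution to $W_n^u$ of the paths that end at $y$. Set
\[
A_n(u)=\sum_{y\in D_n}P_u(S_n=y)^{1/2}\,\E[W_n(y)^{1/2}].
\]
This is a continuous function of $u\in[-1,1]^d$. Decomposing according to the position at time $n$, and using the subadditivity of the square root, we get $A_{n+n'}(u)\le A_n(u)A_{n'}(u)$.

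Fix $u$. Changing one layer changes $\log W_n^u$ by at most $2\beta$. Since $p(u)<0$, the bounded differences inequality \cite{McD} shows that $\P(\log W_n^u>np(u)/2)$ decays exponentially in $n$. Using $\E[W_n^u]=1$, we obtain
\[
A_n(u)\le(n+1)^d\,\E[(W_n^u)^{1/2}]\le(n+1)^d\Bigl(e^{np(u)/4}+\P\bigl(\log W_n^u>np(u)/2\bigr)^{1/2}\Bigr)\longrightarrow0.
\]
Hence each $u$ has a neighborhood on which $A_n\le1/2$ for some $n$. Cover the cube by finitely many such neighborhoods, and let $N$ be a common multiple of the corresponding values of $n$. Then $A_{jN}\le2^{-j}$ on the whole cube, for all $j\ge1$.

Let $n=jN$ and $y\in D_n$. For $u=y/n$, the point $y$ is a most likely value of $S_n$, so that $P_u(S_n=y)\ge(n+1)^{-d}$. Thus $\E[W_n(y)^{1/2}]\le(n+1)^{d/2}2^{-j}$. Sum over $y$ and take $j$ large.
\end{proof}

Call a state \emph{annealed} if the family $(\zeta_k(x))_{k,x}$ is independent of the steps and has the same law as under $\mu$. The next proof uses the classical spine description of the size-biased environment; see \cite[Section 3]{JL}.

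\begin{lemma}\label{lem:annealed}
No Gibbs state is both annealed and quenched.
\end{lemma}

\begin{proof}
Let $\nu$ be an annealed Gibbs state. The conditional mean of $r_{k,i}$ given the steps is $1$. Applying \eqref{eq:gibbs} to functions of the steps, we see that their law is invariant under all flips. So, given $S_n=y$, the path $(S_0,\dots,S_n)$ is uniform.

Given this path, $\omega^{(n)}$ has density $\prod_{k=1}^ne^{\beta\omega(k,S_k)-\lambda}$ with respect to $\P$. Given only $S_n=y$, it therefore has density $W_n(y)$. By Jensen's inequality,
\[
\int\log W_n(S_n)\dd\nu=\sum_y\nu(S_n=y)\,\E\bigl[W_n(y)\log W_n(y)\bigr]\ge0.
\]
If $\nu$ were quenched, then \eqref{eq:quenched} with $G=\frac12\log W_n(y)$ would make the left side negative for the $n$ of Lemma~\ref{lem:frac}.
\end{proof}

We cannot show directly that a state with zero overlap is annealed, because \eqref{eq:quenched} says little about the conditional law of a single variable. We therefore replace it by a state built from finite polymers in an environment of law $\P$. A small perturbation of the energy selects low overlap. Such perturbations are a familiar device in the theory of spin glasses.

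\begin{proof}[Proof of Proposition~\ref{prop:overlap}]
Put $\ep_m=\int\varphi_m\dd\nu$, and suppose that $\ep_m\to0$ along a subsequence. All limits in $m$ are taken along this subsequence. We construct a Gibbs state that is annealed and quenched, in contradiction with Lemma~\ref{lem:annealed}.

\emph{Step 1: A penalized polymer with small overlap.} Fix $m$ and set $\gamma=m^{-2}$. For $n>2m$ define
\[
U(S,\omega)=\sum_{k=m}^{n-m}\varphi_m(\tau^k\eta).
\]
This depends only on $S_0,\dots,S_n$ and $\omega^{(n)}$. Let
\[
Z_n^\gamma(y)=\sum_S\exp\Bigl\{\beta\sum_{k=1}^n\omega(k,S_k)-\gamma U(S,\omega)\Bigr\},
\]
where the sum is again over paths from $0$ to $y$. Write $\langle\cdot\rangle_\gamma$ for the corresponding average over paths, and $\langle\cdot\rangle_0$ for the average without penalty. The quantity $X(y,\omega)=\log Z_n(y)-\log Z_n^\gamma(y)$ equals both $\log\langle e^{\gamma U}\rangle_\gamma$ and $-\log\langle e^{-\gamma U}\rangle_0$. By Jensen's inequality,
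\begin{equation}\label{eq:sandwich}
\gamma\langle U\rangle_\gamma\le X\le\gamma\langle U\rangle_0.
\end{equation}
The upper bound and the Gibbs property of $\nu$ on $(0,n)$ give
\begin{equation}\label{eq:Xnu}
\int X(Y_n)\dd\nu\le\gamma\int U\dd\nu\le\gamma\ep_mn.
\end{equation}

Changing one layer changes $U$ by at most $2m$, and hence changes $X$ by at most $4\beta+2$. Let $\bar X(y)=\E[X(y,\omega)]$. The bounded differences inequality gives $\E[e^{\theta(\bar X(y)-X(y,\omega))}]\le e^{C\theta^2n}$ for all $\theta>0$. Apply \eqref{eq:quenched} to $G=\theta(\bar X-X)$ with $\theta=\sqrt{(\log n)/n}$. Together with \eqref{eq:Xnu}, this yields
\[
\min_{y\in D_n}\bar X(y)\le\int\bar X(S_n)\dd\nu\le\gamma\ep_mn+C\sqrt{n\log n}.
\]
By the lower bound in \eqref{eq:sandwich}, we can choose $n=n(m)\ge m^2$ and a deterministic $y\in D_n$ such that
\begin{equation}\label{eq:smallU}
\E\langle U\rangle_\gamma\le(\ep_m+1/m)\,n.
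\end{equation}

Let $\QQ_m$ denote the joint law of $(\omega,S)$, and also the corresponding expectation, when $\omega$ has law $\P$ and $S$ is sampled from $\langle\cdot\rangle_\gamma$. Extend $S$ outside $[0,n]$ by steps equal to $(1,\dots,1)$, and let $\eta$ be the environment seen from $S$. Let $\nu_m$ be the average over $0\le k<n$ of the laws of $\tau^k\eta$. Finally, let $\nu'$ be a limit point of $\nu_m$ as $m\to\infty$. It is a state.

\emph{Step 2: $\nu'$ is quenched and Gibbs.} Fix a block length $\ell$ and a continuous $G$. Split the indices $0\le k<n$ into residue classes modulo $\ell$, and apply Lemma~\ref{lem:quenched}(1) to each class. This gives $\int G(Y_\ell)\dd\nu_m\le\Lambda(G)+C\ell^2/n$. Hence $\nu'$ is quenched.

A flip $(k,i)$ with $0<k<n$ changes $U$ by at most $2m+1$. It therefore multiplies the penalized weight of a path by $r_{k,i}e^{O(1/m)}$. So, for continuous $g$,
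\[
\Bigl|\int g\circ T_{0,i}\dd\nu_m-\int g\,r_{0,i}\dd\nu_m\Bigr|\le\frac{C\|g\|_\infty}{m}.
\]
Hence $\nu'$ is a Gibbs state.

\emph{Step 3: The marginals of the penalized polymer are spread out.} Set
\[
p_k(x)=\langle\Ind_{\{S_k=x\}}\rangle_\gamma,\qquad I_k=\sum_xp_k(x)^2.
\]
For $m\le k\le n-m$, let $\tilde p_k$ be the conditional law of $S_k$ under $\langle\cdot\rangle_\gamma$, given the path outside $(k-m,k+m)$. Changing the path inside this interval changes $U$ by at most $4m$. Thus $\tilde p_k(S_k)\le e^{4}\varphi_m(\tau^k\eta)$, and Jensen's inequality gives
\[
I_k=\sum_x\langle\tilde p_k(x)\rangle_\gamma^2\le\Bigl\langle\sum_x\tilde p_k(x)^2\Bigr\rangle_\gamma=\langle\tilde p_k(S_k)\rangle_\gamma\le e^4\langle\varphi_m(\tau^k\eta)\rangle_\gamma.
\]
For the remaining indices we use $I_k\le1$. By \eqref{eq:smallU},
\begin{equation}\label{eq:spread}
\frac1n\sum_{k=0}^{n-1}\E[I_k]\le C(\ep_m+1/m)\longrightarrow0.
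\end{equation}

\emph{Step 4: $\nu'$ is annealed.} For a deterministic path $S$, let $\hat\P_S$ be the product law with density $\prod_{l=1}^ne^{\beta\omega(l,S_l)-\lambda}$ with respect to $\P$. Write $Z^\gamma(\omega)$ for $Z_n^\gamma(y)$. For bounded $f$,
\begin{equation}\label{eq:spine}
\QQ_m[f]=e^{n\lambda}\sum_S\hat\E_S\bigl[f(S,\omega)M(S,\omega)\bigr],\qquad M(S,\omega)=\frac{e^{-\gamma U(S,\omega)}}{Z^\gamma(\omega)}.
\end{equation}

Fix $x\in\Z^d$ and $0<k<n$. Let $\omega'$ be obtained from $\omega$ by replacing $\omega(k,S_k+x)$ with an independent variable, of law $q$ if $x\ne0$ and of law $\hat q$ if $x=0$. Let $\eta'$ be the environment $\omega'$ seen from $S$. Under $\hat\P_S$ the pair $(\omega,\omega')$ is exchangeable. By \eqref{eq:spine}, for continuous $g$,
\begin{equation}\label{eq:exchange}
\QQ_m\bigl[g(\tau^k\eta')\bigr]=\QQ_m\Bigl[g(\tau^k\eta)\,\frac{M(S,\omega')}{M(S,\omega)}\Bigr].
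\end{equation}

The replacement changes $\gamma U$ by at most $2/m$, for every path. It changes the remaining part of the exponent by at most $2\beta$, and only for the paths through $(k,S_k+x)$. In the environment $\omega$, these paths have total probability $p_k(S_k+x)$. The ratio $Z^\gamma(\omega')/Z^\gamma(\omega)$ is therefore bounded away from zero, and differs from $1$ by at most $C(1/m+p_k(S_k+x))$. Consequently
\[
\Bigl|\frac{M(S,\omega')}{M(S,\omega)}-1\Bigr|\le C\bigl(1/m+p_k(S_k+x)\bigr).
\]
By the Cauchy--Schwarz inequality,
\[
\QQ_m[p_k(S_k+x)]=\E\sum_{x'}p_k(x')p_k(x'+x)\le\E[I_k].
\]

Let $K_xg$ be the continuous function obtained from $g$ by integrating out $\zeta_0(x)$ against its law under $\mu$. Averaging \eqref{eq:exchange} over $k$ and using \eqref{eq:spread}, we obtain $\int K_xg\dd\nu'=\int g\dd\nu'$. By $\tau$-invariance, $\nu'$ is unchanged when any one variable $\zeta_k(x)$ is resampled from its law under $\mu$. It is then unchanged when any finite set of these variables is resampled. This means that $\nu'$ is annealed, which is the desired contradiction.
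\end{proof}

\section{Anchors}\label{sec:anchor}

We now turn positive overlap into a test function for \eqref{eq:sigma}. An \emph{anchor} for a Gibbs state $\nu$ is a measurable map $a:\Omega\to\Z^d$ such that, $\nu$-almost surely and for all $k,i$,
\begin{equation}\label{eq:anchor}
a\circ T_{k,i}=a-z_{0,i}\Ind_{\{k=0\}}.
\end{equation}
In words, the point $S_0+a(\eta)$ does not move when a flip is performed. Note that by \eqref{eq:gibbs},
\begin{equation}\label{eq:quasi}
\nu\circ T_{k,i}^{-1}\le e^{2\beta}\nu,
\end{equation}
so the flips preserve null sets.

\begin{proposition}\label{prop:anchor}
Under \textup{(SD)}, every quenched Gibbs state has an anchor.
\end{proposition}

\begin{proof}
Let $\nu$ be a quenched Gibbs state. Let $\tilde\nu$ be the product of $\nu$ and the counting measure on $\Z^d$. We view the second coordinate as the position of a marked point relative to $S_0$, and we lift the flips to the involutions
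\[
\tilde T_{k,i}(\eta,x)=\bigl(T_{k,i}\eta,\ x-z_{0,i}(\eta)\Ind_{\{k=0\}}\bigr).
\]
The counting measure is translation invariant, so \eqref{eq:gibbs} also holds for $\tilde\nu$ and $\tilde T_{k,i}$.

Let $\Pi_m$ be the orthogonal projection of $L^2(\tilde\nu)$ onto the functions invariant under all $\tilde T_{k,i}$ with $|k|<m$. As in \eqref{eq:dlr}, it is given by averaging over orbits:
\[
\Pi_mf(\eta,x)=\sum_{S'}\mathsf P_\eta^{-m,m}(S')\,f(\eta^{S'},x-S'_0).
\]
For $f_0(\eta,x)=\Ind_{\{x=0\}}$ we get $\Pi_mf_0=\pi_m$. The identity $\|\Pi_mf_0\|^2=(f_0,\Pi_mf_0)$ reads
\begin{equation}\label{eq:norm}
\int\sum_x\pi_m(\eta,x)^2\dd\nu=\int\varphi_m\dd\nu,
\end{equation}
and it holds for every Gibbs state. The projections $\Pi_m$ decrease. Hence $\pi_m$ converges in $L^2(\tilde\nu)$ to a function $\pi\ge0$ that is invariant under all $\tilde T_{k,i}$.

Let $B_0$ be the set of $\eta$ for which $\pi(\eta,\cdot)$ is not identically zero, and let $B=\bigcup_{j\in\Z}\tau^{-j}B_0$. Up to null sets, each $\tau^{-j}B_0$ is invariant under the flips, and $B$ is also invariant under $\tau$.

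Suppose that $\nu(B^c)>0$. Then $\nu'=\nu(\,\cdot\mid B^c)$ is a Gibbs state, and it is quenched by Lemma~\ref{lem:quenched}(3). Since $\pi$ vanishes on $B^c\times\Z^d$, identity \eqref{eq:norm} for $\nu'$ gives
\[
\int\varphi_m\dd\nu'\le\nu(B^c)^{-1}\,\|\pi_m-\pi\|^2_{L^2(\tilde\nu)}\longrightarrow0.
\]
This contradicts Proposition~\ref{prop:overlap}. So $\nu(B)=1$.

For almost every $\eta\in B_0$, the function $\pi(\eta,\cdot)$ is square summable, so its set of maximizers is finite and nonempty. Let $a_*(\eta)$ be the first maximizer in the lexicographic order. This order is translation invariant, and therefore $a_*$ satisfies \eqref{eq:anchor} on $B_0$.

Let $J(\eta)$ be the first $j$ in the list $0,1,-1,2,-2,\dots$ with $\tau^j\eta\in B_0$, and set
\[
a(\eta)=S_J(\eta)+a_*(\tau^J\eta).
\]
The flip $(k,i)$ does not change $J$. Because of the normalization $S_0=0$, it changes $S_J(\eta)$ by $z_{k,i}(\Ind_{\{k=J\}}-\Ind_{\{k=0\}})$. It changes $a_*(\tau^J\eta)$ by $-z_{k,i}\Ind_{\{k=J\}}$. Thus $a$ is an anchor.
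\end{proof}

Formally, the choice $g=a$ makes the integrand in \eqref{eq:sigma} vanish. However, $a$ need not be local or integrable. We can approximate it because an interval has only two boundary points.

\begin{lemma}\label{lem:zero}
If a Gibbs state $\nu$ has an anchor, then $\sigma(\nu)=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: Localizing the anchor.} Let $\mathcal F_m$ be generated by the $\xi_k$ with $-m<k\le m$ and the $\zeta_k$ with $|k|<m$. Put
\[
f(\eta,x)=\Ind_{\{a(\eta)=x\}},\qquad f_m(\eta,x)=\nu(a=x\mid\mathcal F_m)(\eta).
\]
Let $|k|<m$, and write $\tilde T=\tilde T_{k,i}$ and $r=r_{k,i}$. The map $T_{k,i}$ preserves $\mathcal F_m$, and $r$ and $z_{k,i}$ are $\mathcal F_m$-measurable. Also, $f\circ\tilde T=f$ by \eqref{eq:anchor}. So, for any bounded function $\psi(\eta,x)$ that is $\mathcal F_m$-measurable in $\eta$,
\[
\int(f_m\circ\tilde T)\,\psi\dd\tilde\nu=\int f_m\,(\psi\circ\tilde T)\,r\dd\tilde\nu=\int f\,(\psi\circ\tilde T)\,r\dd\tilde\nu=\int f\psi\dd\tilde\nu=\int f_m\psi\dd\tilde\nu.
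\]
Hence $f_m\circ\tilde T=f_m$.

Let $a_m(\eta)$ be the lexicographically first maximizer of $f_m(\eta,\cdot)$. It satisfies \eqref{eq:anchor} for $|k|<m$ by what we just proved. It does so for $|k|>m$ because it is $\mathcal F_m$-measurable. By martingale convergence, $\delta_m:=\nu(a_m\ne a)\to0$. For the two remaining values $k=\pm m$, relations \eqref{eq:anchor} and \eqref{eq:quasi} give
\begin{equation}\label{eq:boundary}
\nu(a_m\circ T_{k,i}\ne a_m)\le(1+e^{2\beta})\delta_m.
\end{equation}

\emph{Step 2: Truncation.} Let $R>2$, let $\chi_R$ be the nearest point projection of $\R^d$ onto the closed ball of radius $R$ about the origin, and set $g=\chi_R(a_m)$. Then $\nabla_{k,i}g=0$ almost surely unless $k\in\{0,m,-m\}$. The function $z_{0,i}+\nabla_{0,i}g$ is bounded by $4$, and it vanishes when $|a_m|\le R-2$. By \eqref{eq:shift}, $\tau$-invariance and \eqref{eq:boundary},
\begin{align*}
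\|\Phi_i^g\|_{L^2(\nu)}&\le\|z_{0,i}+\nabla_{0,i}g\|_{L^2(\nu)}+\sum_{k=\pm m}\|\nabla_{k,i}g\|_{L^2(\nu)}\\
&\le4\bigl(\nu(|a|>R-2)+\delta_m\bigr)^{1/2}+CR\,\delta_m^{1/2}.
\end{align*}
This tends to zero if we let first $m\to\infty$ and then $R\to\infty$.

It remains to make $g$ continuous. For fixed $m$, relation \eqref{eq:quasi} shows that the map $g\mapsto\Phi_i^g$ is continuous from $L^2(\nu,\mathcal F_m)$ to $L^2(\nu)$. Continuous $\mathcal F_m$-measurable functions are dense in the former space, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume (SD). By Proposition~\ref{prop:anchor} and Lemma~\ref{lem:zero}, $\sigma(\nu)=0$ for every quenched Gibbs state $\nu$. Theorem~\ref{th:gk} then gives \eqref{eq:main}. It remains to check (SD) in the two listed cases.

For (1) we use the following result of Junk and Lacoin \cite[Section 2.3]{JL}. Consider a directed polymer in a nonconstant i.i.d.\ environment with all exponential moments. Suppose that the reference walk has i.i.d.\ steps with a finite moment of some positive order, and that the difference of two independent copies of it is recurrent. Then very strong disorder holds for every $\beta>0$.

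When $d\le2$, the difference of two independent walks of law $P_u$ has bounded centered steps, so it is recurrent. Hence $p(u)<0$ for all $u$. At the corners of the cube the walk is deterministic, and one has directly $p(u)=\beta\E[\omega(0,0)]-\lambda<0$.

For (2), let $0<\theta<1$. The subadditivity of $s\mapsto s^\theta$ gives the standard bound
\[
\E[(W_n^u)^\theta]\le\exp\bigl\{n[(1-\theta)d\log2+\lambda(\theta\beta)-\theta\lambda(\beta)]\bigr\}.
\]
The expression in square brackets vanishes at $\theta=1$, and its derivative there is $\beta\lambda'(\beta)-\lambda(\beta)-d\log2>0$. It is therefore negative for some $\theta<1$. Jensen's inequality now gives $p(u)<0$ for all $u$.
\end{proof}

\end{document}
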